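\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prope}[thm]{Property}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title{\bf Bipartite Distance Hereditary Graphs and the $\gamma$ Invariant: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\gamma$ invariant of a graph is the linear coefficient of its
vertex-nullity interlace polynomial. Ellis-Monaghan and Sarmiento proved in
\cite{EMS} that a simple graph has $\gamma$ invariant $2$ if and only if it
is a bipartite distance hereditary graph with at least two vertices. We give
a short proof directly from the recursion that defines the polynomial. In a
connected triangle-free graph with no pendant vertices and no false twins,
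one extremal choice locates an edge at which both branches of the recursion
are connected, and this forces $\gamma\geq 4$. The proof needs no product
formula, no forbidden subgraph or excluded minor theorem, and no matroids.
The same choice also recovers the equivalence, due to Bandelt and Mulder, of
the constructive and metric definitions of these graphs.
\end{abstract}

\section{Introduction}\label{introduction}

In \cite{ABS00} and \cite{ABS04}, Arratia, Bollob\'as and Sorkin developed the
graph polynomial $q_N$ now known as the vertex-nullity interlace polynomial.
Its recursion resembles deletion and contraction for the Tutte polynomial,
and its linear coefficient $\gamma$ plays the part of Crapo's $\beta$
invariant. Brylawski showed in \cite{Bry71} that $\beta=1$ singles out the
series-parallel networks among matroids with at least two elements. Following
work of Aigner and van der Holst \cite{AH04}, Ellis-Monaghan and Sarmiento
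found the counterpart for $q_N$: the simple graphs with $\gamma=2$ are the
bipartite distance hereditary (BDH) graphs with at least two vertices. This is
Theorem 4.22 of \cite{EMS}, whose arXiv numbering we use throughout.

The substance of the theorem is that $\gamma=2$ forces a pendant vertex or a
pair of false twins. Ellis-Monaghan and Sarmiento apply the recursion at an
arbitrary edge, which yields a cut vertex in either the graph or its pivot.
They then need a product formula for $\gamma$ at a cut vertex, and the closure
of BDH graphs under one point joins, which they derive from the forbidden
subgraph theorem of Bandelt and Mulder \cite{BM86}. They also need the pivot
invariance of $q_N$, and a case analysis to carry the conclusion back through
the pivot.

Later treatments pass through matroids or their generalizations. Apollonio,
Caramia, Franciosa and Mascari \cite{ACFM} identify BDH graphs with the
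fundamental graphs of $2$-connected series-parallel graphs. For a bipartite
graph, $q_N$ is the diagonal of the Tutte polynomial of a binary matroid
\cite{AH04}, so on this route the structural step is supplied by Brylawski's
theorem. Ellis-Monaghan, Goodall, Moffatt, Noble and Vena \cite{EGMNV} extend
Brylawski's theorem, together with an excluded minor characterization, to even
delta-matroids. Recently Li and Xie \cite{LX} used $2$-sum decompositions to
classify the even delta-matroids with $|\beta|=2$ or $3$. Their Lemma 3.2
gives the translation $\gamma=2|\beta|$ between the two settings.

Our proof chooses the edge at which the recursion is applied, so that no
decomposition is needed. In Section \ref{interlace} we recall the recursion
and derive two simple properties of $\gamma$. In Section \ref{main} we make
the choice and prove the theorem. The only result we assume is that $q_N$ is
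well defined. As in \cite{EMS}, we define distance hereditary graphs by their
construction from pendant and twin vertices. Section \ref{metric}, which is
not needed for the theorem, shows that the same choice also handles the
original metric definition of Howorka \cite{How77}.

Two ingredients have precedents elsewhere. Taking a largest connected set
that fails to dominate the graph is a standard way to prove Dirac's theorem
\cite{Dir61} on simplicial vertices of chordal graphs; see Berry and Bordat
\cite{BB98} for related structure in arbitrary graphs. Also, the connectivity
statement that we extract from this choice is analogous to a result of Oxley
\cite{Oxl84}, who found two-element circuits or cocircuits in connected
matroids where no element has both a connected deletion and a connected
contraction.

\section{The interlace polynomial and the $\gamma$ invariant}\label{interlace}

All graphs are finite, simple and nonempty. We write $N(v)$ for the set of
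neighbors of $v$, and $G[C]$ for the subgraph induced by a set $C$ of
vertices.

Given an edge $vw$ of $G$, divide the vertices of
$(N(v)\cup N(w))\setminus\{v,w\}$ into three classes: $A_v$ contains those
adjacent to $v$ alone, $A_w$ those adjacent to $w$ alone, and $A_{vw}$ those
adjacent to both. The {\em pivot} $G^{vw}$ is obtained by toggling, between
edge and non-edge, every pair of vertices taken from two different classes.
In particular, every toggled pair contains a neighbor of $v$, and nothing
changes at $v$, at $w$, or at a vertex adjacent to neither.

\begin{defi}
The {\em vertex-nullity interlace polynomial} is given by $q_N(G;x)=x^n$ when
$G$ has $n$ vertices and no edges, and by
$$q_N(G;x)=q_N(G-v;x)+q_N(G^{vw}-w;x)$$
when $vw$ is an edge. The {\em $\gamma$ invariant} $\gamma(G)$ is the
coefficient of $x$ in $q_N(G;x)$.
\end{defi}

Arratia, Bollob\'as and Sorkin \cite{ABS04} proved that the polynomial does
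not depend on the ordered pairs of adjacent vertices used to compute it.
Hence $\gamma$ is a nonnegative integer, and
\begin{equation}\label{rec}
\gamma(G)=\gamma(G-v)+\gamma(G^{vw}-w)\qquad\text{for every edge }vw.
\end{equation}
Pivoting leaves a complete graph unchanged, so $\gamma(K_1)=1$,
$\gamma(K_2)=2$ and $\gamma(K_3)=4$.

The next two properties are known. The first is contained in Remark 20 of
\cite{ABS04}, and a delta-matroid form of the second is Corollary 3.6 of
\cite{LX}, which follows an argument of \cite{EGMNV}.

\begin{prope}\label{zero}
If $G$ is disconnected, then $\gamma(G)=0$.
\end{prope}
\begin{proof}
This is clear if $G$ has no edges. A pivot on an edge $vw$ affects only the
component containing that edge, so $G-v$ and $G^{vw}-w$ are both disconnected.
Now apply (\ref{rec}) and induction.
\end{proof}

\begin{prope}\label{mono}
If $H$ is a connected induced subgraph of a connected graph $G$, then
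$\gamma(G)\geq\gamma(H)$. Thus a connected graph has $\gamma\geq2$ if it
contains an edge, and $\gamma\geq4$ if it contains a triangle.
\end{prope}
\begin{proof}
Grow $H$ to $G$ one vertex at a time, each new vertex having a neighbor among
the earlier ones. By (\ref{rec}), no step decreases $\gamma$.
\end{proof}

\section{Distance hereditary graphs with $\gamma$ invariant $2$}\label{main}

A vertex is {\em pendant} if it has exactly one neighbor. Distinct vertices
$v$ and $v'$ are {\em false twins} if $N(v)=N(v')$, and {\em true twins} if
$N(v)\cup\{v\}=N(v')\cup\{v'\}$. We adopt the definition used in \cite{EMS},
which comes from Bandelt and Mulder \cite{BM86}.

\begin{defi}\label{DH}
A graph is {\em distance hereditary} if it can be built from $K_1$ by
repeatedly adding a pendant vertex, or a true or false twin of a non-isolated
vertex. It is a {\em BDH graph} if it is also bipartite.
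\end{defi}

These graphs are connected. Adding a true twin of a non-isolated vertex
creates a triangle, while the other two operations preserve bipartiteness. So
the BDH graphs with at least two vertices are exactly the graphs built from
$K_2$ by adding pendant vertices and false twins. The effect of these two
operations on $\gamma$ was found in Corollary 4.15 of \cite{EMS}, and can be
read directly from (\ref{rec}).

\begin{prop}\label{reduce}
Let $G$ be connected with at least three vertices. If $v$ is pendant or has a
false twin, then $\gamma(G)=\gamma(G-v)$.
\end{prop}
\begin{proof}
Let $w$ be a neighbor of $v$. If $v$ is pendant, then $v$ is isolated in
$G^{vw}-w$. If $v$ has a false twin $v'$, then $v'\in A_w$ and
$N(v')=A_v\cup A_{vw}\cup\{w\}$, so $v'$ is isolated in $G^{vw}-w$. In either
case $G^{vw}-w$ is disconnected, and the last term of (\ref{rec}) vanishes by
Property \ref{zero}.
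\end{proof}

The following proposition selects the edge $vw$ on which we will pivot.

\begin{prop}\label{choice}
Let $G$ be a connected triangle-free graph with at least three vertices, no
pendant vertex and no false twins. Then there is a vertex $v$ such that, with
$S=N(v)$ and $C=V(G)\setminus(S\cup\{v\})$,
\begin{itemize}
\item[i.] $G[C]$ is connected, and every vertex of $S$ has a neighbor in $C$;
\item[ii.] there are $u,w\in S$ and $c\in C$ with $c$ adjacent to $u$ but not
to $w$.
\end{itemize}
\end{prop}
\begin{proof}
Consider the partitions of $V(G)$ into sets $C$, $S$, $M$ in which $C$ and $M$
are nonempty, $G[C]$ is connected, and $S$ is the set of all vertices outside
$C$ with a neighbor in $C$. Since $G$ is not complete, there is such a
partition with $|C|=1$. Choose one with $C$ as large as possible. As $G$ is
connected, $S$ is nonempty.

Every $s\in S$ is adjacent to every $m\in M$, since otherwise we could enlarge
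$C$ to $C\cup\{s\}$ and keep $m$ in the third set. As $G$ has no triangle, $S$
and $M$ are therefore independent sets. It follows that every vertex of $M$
has neighborhood exactly $S$. There are no false twins, so $M$ consists of one
vertex $v$, and part i holds.

Since $v$ is not pendant, $S$ contains two distinct vertices. They are not
false twins, so some vertex $c$ is adjacent to one of them, say $u$, and not
to the other, $w$. Now $c\neq v$ because $v$ is adjacent to $w$, and
$c\notin S$ because $S$ is independent. Hence $c\in C$.
\end{proof}

\begin{thm}[Ellis-Monaghan and Sarmiento \cite{EMS}]\label{theorem}
A simple graph $G$ has $\gamma(G)=2$ if and only if it is a BDH graph with at
least two vertices.
\end{thm}
\begin{proof}
A BDH graph with at least two vertices has $\gamma=\gamma(K_2)=2$, by repeated
use of Proposition \ref{reduce}.

For the converse we use induction on the number of vertices. Let
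$\gamma(G)=2$. Then $G\neq K_1$, and by Properties \ref{zero} and \ref{mono},
$G$ is connected and triangle-free. Since $K_2$ is a BDH graph, we may assume
that $G$ has at least three vertices. If some vertex $v$ is pendant or has a
false twin, then $\gamma(G-v)=2$ by Proposition \ref{reduce}. So $G-v$ is a
BDH graph by induction, and hence so is $G$.

Suppose there is no such vertex, and take $v,S,C,u,w,c$ as in Proposition
\ref{choice}. By part i, $G-v$ is connected. The pivot on $vw$ changes nothing
inside $C$, which contains no neighbor of $v$. It also keeps the edges at $v$,
and it keeps the edge $uc$, because $c$ is adjacent to neither $v$ nor $w$.
Thus $G^{vw}-w$ is spanned by the connected graph $G[C]$, the star joining $v$
to $S\setminus\{w\}$, and the edge $uc$ between them, so it too is connected.
Both $G-v$ and $G^{vw}-w$ contain the edge $uc$, so Property \ref{mono} gives
$$\gamma(G)=\gamma(G-v)+\gamma(G^{vw}-w)\geq2+2,$$
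a contradiction.
\end{proof}

The last inequality can be an equality. For any edge $vw$ of the $6$-cycle,
$G-v$ is a path and $G^{vw}-w$ is a $4$-cycle with a pendant vertex, so the
$6$-cycle has $\gamma=4$.

\section{Relation to the metric definition}\label{metric}

Howorka \cite{How77} called a connected graph distance hereditary when
distances in each connected induced subgraph agree with those in the whole
graph. Equivalently, every induced path is a shortest path between its ends.
Bandelt and Mulder proved that this agrees with Definition \ref{DH}.
Proposition \ref{choice} gives the bipartite case of their theorem as well, so
our proof of Theorem \ref{theorem} is self-contained under either definition.

\begin{prop}[Bandelt and Mulder \cite{BM86}]
A connected bipartite graph $G$ is a BDH graph if and only if every induced
path in $G$ is a shortest path.
\end{prop}
\begin{proof}
Both conditions hold for $K_1$ and $K_2$, so we assume that $G$ has at least
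three vertices and use induction.

Suppose every induced path is a shortest path. If $G$ has no pendant vertex
and no false twins, take $v,C,u,w,c$ as in Proposition \ref{choice}. The graph
$G[C\cup\{v,w\}]$ is connected. A shortest path from $v$ to $c$ in it is
induced in $G$, and has length at least $3$, since it begins with $vw$ and $w$
is not adjacent to $c$. But the path $vuc$ has length $2$, a contradiction. So
some vertex $z$ is pendant or has a false twin. Then $G-z$ is connected and
its induced paths are shortest paths. By induction $G-z$ is a BDH graph, and
hence so is $G$.

Conversely, let $z$ be the last vertex added in a construction of the BDH
graph $G$, and let $P$ be an induced path of positive length. Adding a pendant
vertex or a false twin does not change distances between existing vertices.
So if $P$ avoids $z$, it is a shortest path by induction. Assume that $P$
contains $z$. If $z$ is pendant, then $P$ consists of the only edge at $z$
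followed by an induced path avoiding $z$, and so is a shortest path. Otherwise
$z$ has a false twin $z'$. If $P$ avoids $z'$, the automorphism exchanging $z$
and $z'$ returns us to the first case. If $P$ contains $z'$, then $z$ and $z'$
have the same neighbors on $P$. This forces $P$ to be a path of length $2$
with nonadjacent ends $z$ and $z'$, which is a shortest path.
\end{proof}

\end{document}
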